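# A short proof of the Möbius formula for the consecutive pattern poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleting the first letter of a permutation commutes with deleting the last. From this fact and a single inclusion–exclusion we derive the formula of Bernini, Ferrari and Steingrímsson for the Möbius function of the consecutive pattern poset. The proof uses only the definition of the Möbius function and needs no induction. The same decomposition gives the homotopy type of every interval. Both arguments apply unchanged to factor order and to the interpolating posets of Sagan and Willenbring.

## 1. Introduction

The *standard form* of a sequence of distinct integers is the permutation whose letters are in the same relative order. The *consecutive pattern poset* consists of all nonempty permutations, with $\sigma\le\tau$ when $\sigma$ is the standard form of a block of consecutive letters of $\tau$. If the block can be taken at the beginning or the end of $\tau$, then $\sigma$ is a *prefix* or a *suffix* of $\tau$, respectively. We write $|\tau|$ for the length of $\tau$.

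The *interior* $i(\tau)$ is the standard form of $\tau$ with both end letters deleted. The *exterior* $x(\tau)$ is the longest permutation other than $\tau$ that is both a prefix and a suffix of $\tau$. A permutation is *monotone* if it is increasing or decreasing.

**Theorem 1** ([1], in the form stated in [6]). *If $\sigma\le\tau$, then*

$$
\mu(\sigma,\tau)=
\begin{cases}
\mu(\sigma,x(\tau)) & \text{if } |\tau|-|\sigma|>2 \text{ and } \sigma\le x(\tau)\not\le i(\tau),\\
1 & \text{if } |\tau|-|\sigma|=2,\ \tau \text{ is not monotone, and } \sigma\in\{i(\tau),x(\tau)\},\\
(-1)^{|\tau|-|\sigma|} & \text{if } |\tau|-|\sigma|<2,\\
0 & \text{otherwise.}
\end{cases}
$$

### Earlier proofs

We know of three proofs of Theorem 1.

- **Bernini, Ferrari and Steingrímsson [1]** gave the first and most elementary one. They treat separately the case where $\sigma$ occurs once in $\tau$, the intervals of small rank, and the case $\sigma\not\le i(\tau)$. For the remaining intervals they study two chains of elements not below $i(\tau)$, which share at most one element, the *carrier*. They then compute $\mu(\rho,\tau)$ throughout the interval by two downward inductions, according to whether a carrier exists.
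- **Sagan and Willenbring [6]** use Babson and Hersh's discrete Morse theory and classify the minimal skipped intervals of all maximal chains. They also show that each open interval is contractible or homotopy equivalent to a sphere. They extend both results to a family of posets $P_k$.
- **Smith [7]** obtains the formula as an application of a general theory of pattern posets. That theory rests on fibrations from posets of embeddings and on Walker's formula for Möbius functions under poset maps.

The analogous formula and homotopy type for factor order on words are due to Björner [2], whose method is the successive removal of irreducible elements. Willenbring [8] reproved them by discrete Morse theory.

### What is new

The contribution is a simpler proof. Section 2 obtains the recursion from one lemma about sets and one displayed computation, which handles all intervals of rank at least two together. Compared with [1], it eliminates both inductions, the one-occurrence case, the case $\sigma\not\le i(\tau)$, and the analysis of the intervals $[\rho,\tau]$. It uses none of the machinery of [6] or [7].

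Two ingredients have precedents. Identity (3) below is a reformulation of the uniqueness of the carrier [1, Lemma 3.4], and we prove it from scratch. Inclusion–exclusion over two principal ideals is used by Brignall, Jelínek, Kynčl and Marchant [4] to show that "diamond-tipped" intervals have Möbius function zero. Here the intersection of the two ideals exceeds a principal ideal by at most one element, and that element produces the whole recursion.

Sections 3 and 4 are not needed for Theorem 1. They recover the homotopy type, with an explicit dimension, and the extension to $P_k$.

## 2. Proof of Theorem 1

Let $L\tau$ and $R\tau$ be the standard forms of $\tau$ with its first letter and its last letter deleted, respectively. The maps $L$ and $R$ commute, and the definitions become

$$
\begin{gathered}
\rho\le\tau \iff \rho=L^aR^b\tau \text{ for some } a,b\ge 0,\\
i(\tau)=LR\tau,\qquad x(\tau)=L^d\tau=R^d\tau,
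\end{gathered}
\tag{1}
$$

where $d$ is the least positive integer with $L^d\tau=R^d\tau$.

We have $L\tau=R\tau$ exactly when $\tau$ is monotone. Indeed, this equality forces each adjacent pair of letters to be ordered in the same way as the next pair, and the converse is clear.

Write $D(\pi)=\{\rho:\rho\le\pi\}$, and abbreviate $i=i(\tau)$ and $x=x(\tau)$.

**Lemma.** *If $|\tau|\ge3$, then*

$$D(L\tau)\cup D(R\tau)=D(\tau)\setminus\{\tau\},\tag{2}$$

$$D(L\tau)\cap D(R\tau)=D(i)\cup\{x\}.\tag{3}$$

*Proof.* The element $L^aR^b\tau$ lies in $D(L\tau)$ if $a\ge1$, in $D(R\tau)$ if $b\ge1$, and in $D(i)$ if both hold. This gives (2) and the inclusion $\supseteq$ in (3).

Conversely, let $\rho\in D(L\tau)\cap D(R\tau)$ with $\rho\not\le i$, and put $e=|\tau|-|\rho|$. Since $\rho\le L\tau$, we have $\rho=L^aR^b\tau$ with $a\ge1$, and $\rho\not\le i$ forces $b=0$. So $\rho=L^e\tau$, and symmetrically $\rho=R^e\tau$. Hence $e\ge d$ and

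$$\rho=L^{e-d}x=L^{e-d}R^d\tau .$$

As $d\ge1$ and $\rho\not\le i$, we must have $e-d=0$, that is, $\rho=x$. ∎

*Proof of Theorem 1.* The case $|\tau|-|\sigma|<2$ is immediate, so assume $|\tau|-|\sigma|\ge2$. Let $\mathbf 1(E)$ be $1$ if $E$ holds and $0$ otherwise. As usual, $\mu(\sigma,\rho)=0$ when $\sigma\not\le\rho$.

For a finite set $A$, put $m(A)=\sum_{\rho\in A}\mu(\sigma,\rho)$. The definition of $\mu$ says that $m(D(\pi))=\mathbf 1(\sigma=\pi)$. In particular, $m(D(\tau))=m(D(L\tau))=m(D(R\tau))=0$. By (2), inclusion–exclusion, and (3),

$$
\begin{aligned}
\mu(\sigma,\tau)&=-m\big(D(L\tau)\cup D(R\tau)\big)\\
&=m\big(D(L\tau)\cap D(R\tau)\big)\\
&=\mathbf 1(\sigma=i)+\mathbf 1(x\not\le i)\,\mu(\sigma,x).
\end{aligned}
\tag{4}
$$

If $|\tau|-|\sigma|>2$, then $\sigma\ne i$, and (4) is the stated formula.

Suppose $|\tau|-|\sigma|=2$. If $\tau$ is monotone, the interval is the chain $\sigma<L\tau<\tau$, so $\mu(\sigma,\tau)=0$. Otherwise $d\ge2$, so $|x|\le|\sigma|=|i|$ and $\mu(\sigma,x)=\mathbf 1(\sigma=x)$. Then (4) equals $\mathbf 1(\sigma=i)+\mathbf 1(\sigma=x\ne i)$, which is $1$ if $\sigma\in\{i,x\}$ and $0$ otherwise. ∎

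## 3. The homotopy type

For $\sigma<\tau$, let $\Delta(\sigma,\tau)$ be the simplicial complex of chains in the open interval $(\sigma,\tau)$. Write $\Sigma$ for suspension. We regard the empty complex as the sphere $S^{-1}$, whose suspension is $S^0$.

Inclusion–exclusion has a standard topological counterpart (see [3, §10]). If a finite simplicial complex is the union of two contractible subcomplexes $A$ and $B$, then

$$A\cup B\simeq\Sigma(A\cap B).\tag{5}$$

To see this, put $K=A\cap B$. The claim is clear if $K$ is empty. Otherwise, collapsing a contractible subcomplex preserves homotopy type [5, Chapter 0], so

$$A\cup B\simeq (A\cup B)/B=A/K\simeq A\cup\operatorname{Cone}(K)\simeq \big(A\cup\operatorname{Cone}(K)\big)/A=\Sigma K.$$

**Theorem 2.** *If $\sigma\le\tau$ and $|\tau|-|\sigma|>2$, then*

$$
\Delta(\sigma,\tau)\simeq
\begin{cases}
S^0 & \text{if } \sigma=x\not\le i,\\
\Sigma^2\Delta(\sigma,x) & \text{if } \sigma<x\not\le i,\\
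\text{a point} & \text{otherwise.}
\end{cases}
$$

*Proof.* Let $C(\pi)$ be the complex of chains in $\{\rho:\sigma<\rho\le\pi\}$. It is a cone with apex $\pi$ if $\sigma<\pi$, and it is empty otherwise. A nonempty chain strictly above $\sigma$ belongs to $C(\pi)$ exactly when its top element lies in $D(\pi)$. So the Lemma gives

$$\Delta(\sigma,\tau)=C(L\tau)\cup C(R\tau),\qquad C(L\tau)\cap C(R\tau)=C(i)\cup C(x).$$

If $\sigma$ lies below only one of $L\tau$ and $R\tau$, then $\sigma\not\le x$ and $\Delta(\sigma,\tau)$ is a cone, as required.

If $\sigma$ lies below both, then (5) gives

$$\Delta(\sigma,\tau)\simeq\Sigma\big(C(i)\cup C(x)\big).$$

Since $|\sigma|<|i|$, identity (3) shows that either $\sigma=x\not\le i$ or $\sigma<i$.

- If $\sigma=x\not\le i$, then $C(i)$ and $C(x)$ are empty, and we obtain $S^0$.
- If $\sigma<x\not\le i$, then both are cones. By (3), $D(x)\subseteq D(i)\cup\{x\}$, so $C(i)\cap C(x)=\Delta(\sigma,x)$. A second use of (5) gives $\Sigma^2\Delta(\sigma,x)$.
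- Otherwise $x\le i$ or $\sigma\not\le x$. Then $C(i)\cup C(x)$ is the cone $C(i)$, whose suspension is contractible. ∎

**Corollary 3.** *Let $\sigma<\tau$. Replace the top of the interval by its exterior for as long as the first line of Theorem 1 applies. Suppose this stops at $\pi$ after $t\ge0$ steps. If $\mu(\sigma,\tau)=0$, then $\Delta(\sigma,\tau)$ is contractible. Otherwise it is homotopy equivalent to a sphere of dimension*

$$2t+|\pi|-|\sigma|-2.$$

*Proof.* We have $\mu(\sigma,\tau)=\mu(\sigma,\pi)$. If $\pi=\sigma$, this value is $1$, and Theorem 2 gives $\Sigma^{2t-2}S^0=S^{2t-2}$. Otherwise Theorem 2 gives $\Delta(\sigma,\tau)\simeq\Sigma^{2t}\Delta(\sigma,\pi)$, and there are three possibilities.

- If $|\pi|-|\sigma|=1$, then $\mu(\sigma,\pi)=-1$ and $\Delta(\sigma,\pi)=S^{-1}$.
- If $|\pi|-|\sigma|=2$, then $\Delta(\sigma,\pi)$ consists of $\mu(\sigma,\pi)+1\in\{1,2\}$ points.
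- If $|\pi|-|\sigma|>2$, then $\mu(\sigma,\pi)=0$ and $\Delta(\sigma,\pi)$ is contractible, by Theorems 1 and 2. ∎

In [6], the alternative and the dimension are described through the critical chains of a Morse matching. Corollary 3 reads both directly from $\sigma$ and $\tau$.

For example, $\tau=213546$ has $x=213\not\le1243=i$. With $\sigma=1$, the process stops at $\pi=213$ after one step. Hence $\mu(1,213546)=\mu(1,213)=1$ and $\Delta(1,213546)\simeq S^2$.

## 4. Factor order and the posets $P_k$

The arguments above depend only on the fact that $L$ and $R$ commute and lower length by one.

**Theorem 4.** *Let $P$ be a set with a length function $P\to\{0,1,2,\dots\}$ and exactly one element of length $0$. Let $L$ and $R$ be maps into $P$, defined on the elements of positive length, that lower length by one. Suppose $LR=RL$ on the elements of length at least two. Define $\le$, $i$ and $x$ by (1). Then Theorems 1 and 2 and Corollary 3 hold in $P$, with "$\tau$ is monotone" read as "$L\tau=R\tau$".*

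*Proof.* The relation $\le$ is reflexive, it is transitive by commutativity, and it is antisymmetric by length. Each $D(\tau)$ is finite. For $|\tau|\ge1$, the integer $d$ exists because $L^{|\tau|}\tau=R^{|\tau|}\tau$. The proof of the Lemma now applies whenever $|\tau|\ge2$, and the remaining proofs apply word for word. ∎

Take $P$ to be the set of words over any alphabet, with $L$ and $R$ deleting the first and last letter. Theorem 4 then gives Björner's results on factor order [2].

The poset $P_k$ of [6], for $k\in\{0,1,\dots,\infty\}$, consists of all words over the positive integers. Its standardization map $\operatorname{st}_k$ can be described as follows. Given a word, strike from the positive integers the $k$ smallest values missing from it (all missing values if $k=\infty$). Then renumber the remaining values in increasing order.

Let $L$ and $R$ delete the first and last letter, respectively, and then apply $\operatorname{st}_k$. By definition, the order on $P_k$ is generated by the covers $Lw<w$ and $Rw<w$.

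**Claim.** Any sequence of $j$ applications of $L$ and $R$ turns $w$ into $\operatorname{st}_k^j(v)$, where $v$ is the block of $w$ that survives.

*Proof.* This is clear for $k=0$ and $k=\infty$. For $0<k<\infty$, call all values by their original names. We must show that the values struck after $j$ steps are the $jk$ smallest values missing from the surviving block. This holds for $j=0$. One more deletion creates at most one new missing value, so the values already struck lie among the $jk+1\le(j+1)k$ smallest values now missing. The next $k$ strikes therefore remove exactly the rest of the $(j+1)k$ smallest. ∎

In particular, $LR=RL$. The Claim also identifies $LRw$, the words $R^bw$, and the words $L^aw$ with the $k$-interior, the $k$-prefixes, and the $k$-suffixes of [6]. Hence $x(w)$ is the $k$-exterior. Finally, $Lw=Rw$ says that $w$ covers only one element, which is the definition of *$k$-irreducible* in [6]. Theorem 4 thus gives the Möbius function and the homotopy type of every interval in every $P_k$.

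## References

1. A. Bernini, L. Ferrari and E. Steingrímsson, The Möbius function of the consecutive pattern poset, *Electron. J. Combin.* 18(1) (2011), P146. arXiv:1103.0173.
2. A. Björner, The Möbius function of factor order, *Theoret. Comput. Sci.* 117 (1993), 91–98.
3. A. Björner, Topological methods, in *Handbook of Combinatorics*, Elsevier, 1995, 1819–1872.
4. R. Brignall, V. Jelínek, J. Kynčl and D. Marchant, Zeros of the Möbius function of permutations, arXiv:1810.05449.
5. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
6. B. E. Sagan and R. Willenbring, Discrete Morse theory and the consecutive pattern poset, *J. Algebraic Combin.* 36 (2012), no. 4. arXiv:1107.3262.
7. J. P. Smith, On the Möbius function and topology of general pattern posets, arXiv:1705.08676.
8. R. Willenbring, The Möbius function of generalized factor order, arXiv:1108.3899.
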